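\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\d{\mathrm d}\def\e{\mathrm e}
\def\nn{\nabla}\def\pp{\partial}\def\vv{\varepsilon}\def\ls{\lesssim}
\def\<{\langle}\def\>{\rangle}
\def\LL{\tilde L_{q_0}^{p_0}}
\allowdisplaybreaks

\title{\bf Optimal Probability Distance Estimates Between Diffusion Processes and Stability of Singular McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two non-degenerate diffusion processes with H\"older diffusion matrices and singular drifts, we bound the distance $\W_\psi$ induced by a concave function $\psi$, and the Wasserstein distance $\W_k$, by the uniform distances of the coefficients at each time. No derivative of the diffusion matrices or of their difference is used. For H\"older drifts the bound is attained, up to a constant, for every $\psi$ and every time profile of the perturbation. For singular drifts we find the exact range of the time integrability exponent. A perturbation of uniform size $\vv$ of the diffusion matrix moves the law by $\vv\int_\vv^1\frac{\psi(r)\,\d r}{r\sqrt{\log(\e/r)}}$ in the worst case. Convergence of this integral at $0$ is necessary and sufficient for the Lipschitz stability of all McKean--Vlasov SDEs in the corresponding $(\W_\psi+\W_k)$-Lipschitz class.
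\end{abstract}

\section{Introduction}

Fix $T>0$. To measurable maps $b:[0,T]\times\R^d\to\R^d$ and $a:[0,T]\times\R^d\to\R^d\otimes\R^d$, with $a$ symmetric and positive definite, we associate the operator
$$L_t^{a,b}:={\rm tr}\{a(t,\cdot)\nn^2\}+b(t,\cdot)\cdot\nn .$$
Let $\mathscr P$ be the set of probability measures on $\R^d$. Given two pairs $(a_i,b_i)$, $i=1,2$, we write $P^{i,\gamma}_{s,t}$ for the law at time $t$ of the $L^{a_i,b_i}$-diffusion having law $\gamma\in\mathscr P$ at time $s$, and $P_{s,t}^{i,x}$ if it starts at the point $x$.

Let $\mathscr A$ consist of the non-decreasing concave functions $\psi:[0,\infty)\to[0,\infty)$ which are positive on $(0,\infty)$. For $\psi\in\mathscr A$ put
$$[f]_\psi:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\psi(|x-y|)},\qquad \W_\psi(\mu,\nu):=\sup_{[f]_\psi\le1}|\mu(f)-\nu(f)|,\qquad \varphi(r):=\frac{\psi(\sqrt r)}{\sqrt r},$$
where $f$ runs over bounded measurable functions. The choice $\psi\equiv2$ gives the total variation distance $\|\mu-\nu\|_{var}$. For $k\ge1$, $\W_k$ is the $L^k$-Wasserstein distance, and $\mathscr P_k$ is the space of laws with finite $k$-th moment, equipped with $\W_k$. With $\|f\|_{r,\infty}:=\sup_x|f(r,x)|$, we measure the perturbation by
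\begin{equation}\label{prof}\delta(r):=\|a_1-a_2\|_{r,\infty},\qquad \beta(r):=\|b_1-b_2\|_{r,\infty}.\end{equation}

Huang, Ren and Wang \cite[Theorem 1.1]{HRW} consider singular drifts and H\"older matrices $a_i$ whose gradients satisfy a local integrability condition. For $m<2$ close to $2$, their estimates read
\begin{equation}\label{old1}\begin{split}\W_\psi(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})\le{}& c\varphi(t-s)\W_1(\gamma,\tilde\gamma)+c\Big(\int_s^t\{\varphi(t-r)\delta(r)\}^m\d r\Big)^{\frac1m}\\
&+c\int_s^t\varphi(t-r)\Big\{\frac{\delta(r)}{\sqrt{r-s}}+\beta(r)+\|{\rm div}(a_1-a_2)\|_{r,\infty}\Big\}\d r,\end{split}\end{equation}
\begin{equation}\label{old2}\W_k(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})\le c\Big\{\W_k(\gamma,\tilde\gamma)+\Big(\int_s^t\delta(r)^2\d r\Big)^{\frac12}+\int_s^t\beta(r)\d r\Big\}.\end{equation}
The divergence of $a_1-a_2$ also enters the entropy estimates of \cite{BRS,RW}, and a H\"older norm of $a_1-a_2$ is used in \cite{KKM}. With the uniform norm alone, Zhao \cite[Lemma 3.8]{Z} bounds the difference of the densities by $\|a_1-a_2\|_\infty^{1-\eta}$ times a Gaussian kernel, for any $\eta\in(0,1)$. Related results are \cite{HW} for power functions $\psi$ and \cite{GL} for pathwise stability with Sobolev coefficients.

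In this paper we determine the best estimate in terms of $\delta$ and $\beta$ only. Let $B(z,r)$ be the ball with center $z$ and radius $r$, and let
$$\|f\|_{\tilde L^p_q}:=\sup_{z\in\R^d}\Big(\int_0^T\|1_{B(z,1)}f(r,\cdot)\|_{L^p}^q\d r\Big)^{\frac1q}.$$
We fix $\alpha\in(0,1)$, $K>1$ and $p_0,q_0\in(2,\infty)$ with $\frac d{p_0}+\frac2{q_0}<1$.

\begin{enumerate}
\item[$(H)$] $\|a\|_\infty\vee\|a^{-1}\|_\infty\le K$ and $\|a(t,x)-a(t,y)\|\le K|x-y|^\alpha$. The drift satisfies one of the following conditions, the same one for all pairs being compared.
\item[(i)] $\|b\|_{\LL}\le K$.
\item[(ii)] $b=b^{(0)}+b^{(1)}$, where
$$\sup_t|b^{(1)}(t,0)|+\|\nn b^{(1)}\|_\infty+\Big(\int_0^T\sup_z\|1_{B(z,1)}b^{(0)}(r,\cdot)\|^{q_0}_{L^{p_0}}\d r\Big)^{\frac1{q_0}}\le K.$$
\end{enumerate}
Under $(H)$ the associated SDE is weakly well-posed. For (i) this is \cite[Lemma 2.3]{Z}, and (ii) reduces to (i) by the change of variables \eqref{flow} below. We call $m$ \emph{admissible} if
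$$m_*:=\Big(1-\frac d{2p_0}-\frac1{q_0}\Big)^{-1}<m\le2.$$
Note that $m_*\in(1,2)$. If (ii) holds with $\sup_t\|b^{(0)}(t,\cdot)\|_{C^\alpha}\le K$, then $m=1$ is also called admissible.

Given $0\le s<t\le T$, $\psi\in\mathscr A$ and non-negative functions $\delta,\beta$, define for $j\ge0$
$$h_j:=2^{-j}\sqrt{t-s},\qquad t_j:=t-h_j^2,\qquad I_j:=[t_j,t_{j+1}),\qquad\psi_j:=\psi(h_j),$$
$$\delta_j:=\Big(\frac1{h_j^2}\int_{I_j}\delta(r)^m\d r\Big)^{\frac1m},\qquad\beta_j:=\frac1{h_j}\int_{I_j}\beta(r)\d r.$$
The sequence $\psi_j$ is non-increasing and $\psi_j/h_j$ is non-decreasing. We divide the indices into finitely or infinitely many blocks $J_i:=\{j:n_i\le j<n_{i+1}\}$, where $n_0:=0$ and
\begin{equation}\label{block}n_{i+1}:=\inf\Big\{j>n_i:\ \psi_j\le\frac{\psi_{n_i}}2\ \text{ and }\ \frac{\psi_j}{h_j}\ge\frac{2\psi_{n_i}}{h_{n_i}}\Big\},\qquad\inf\emptyset:=\infty.\end{equation}
This discretization is borrowed from interpolation theory, see \cite{J}. We call $J_i$ \emph{flat}, and set $e_i:=2$, if $\psi_j>\psi_{n_i}/2$ for all $j\in J_i$. Otherwise, by monotonicity, $\psi_j/h_j<2\psi_{n_i}/h_{n_i}$ for all $j\in J_i$; we then call $J_i$ \emph{linear} and set $e_i:=1$. Let
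$$N_\psi(\delta,\beta):=\sum_i\bigg\{\Big(\sum_{j\in J_i}(\psi_j\delta_j)^2\Big)^{\frac12}+\Big(\sum_{j\in J_i}(\psi_j\beta_j)^{e_i}\Big)^{\frac1{e_i}}\bigg\}.$$
For example, $N_\psi$ is comparable to $\{\sum_j(\delta_j^2+\beta_j^2)\}^{1/2}$ for the total variation distance, and to $\sum_j\psi_j(\delta_j+\beta_j)$ for $\psi(r)=r^\eta$, $\eta\in(0,1)$. The part involving $\beta$ never exceeds $\int_s^t\varphi(t-r)\beta(r)\d r$.

\begin{thm}\label{T1} Let $(a_i,b_i)$, $i=1,2$, satisfy $(H)$, let $m$ be admissible, and let $\delta,\beta$ be given by \eqref{prof}. There are constants $c,\vartheta>0$ depending only on $d,T,K,\alpha,p_0,q_0,m$, and $c_k$ depending in addition on $k\ge1$, such that for all $\psi\in\mathscr A$, $0\le s<t\le T$ and $\gamma,\tilde\gamma\in\mathscr P$,
\begin{align}
\W_\psi(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})&\le c\varphi(t-s)\W_1(\gamma,\tilde\gamma)+cN_\psi(\delta,\beta),\label{E1}\\
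\W_k(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})&\le c_k\Big\{\W_k(\gamma,\tilde\gamma)+\Big(\sum_jh_j^2\delta_j^2\Big)^{\frac12}+\int_s^t\beta(r)\d r\Big\}.\label{E2}\end{align}
If the distributional divergence of $a_1-a_2$ is a function, then $N_\psi(\delta,\beta)$ in \eqref{E1} may be replaced by
\begin{equation}\label{E3}\sum_j2^{-\vartheta j}\psi_j\delta_j+\int_s^t\varphi(t-r)\big\{\beta(r)+\|{\rm div}(a_1-a_2)\|_{r,\infty}\big\}\d r.\end{equation}
\end{thm}

Since $\sum_jh_j^2\delta_j^2\le\int_s^t\delta^2$, estimate \eqref{E2} gives \eqref{old2} without any condition on $\nn a_i$. The next result shows that \eqref{E1} and \eqref{E2} cannot be improved.

\begin{thm}\label{T2} Let $\psi\in\mathscr A$ and $0\le s<t\le T$. The constants $c,\vv_0>0$ below do not depend on $\psi,s,t,\delta,\beta$.
\begin{enumerate}
\item[$(1)$] Let $\delta,\beta\ge0$ be any bounded measurable functions, and let $(a_1,b_1)=(I,0)$. Let $\Delta(\vv)$ be the supremum of $\W_\psi(P^{1,0}_{s,t},P^{2,0}_{s,t})$ over all $(a_2,b_2)$ which are $1$-Lipschitz in $x$ and satisfy $\|a_2-I\|_{r,\infty}\le\vv\delta(r)$, $\|b_2\|_{r,\infty}\le\vv\beta(r)$. Then, with $m=1$,
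$$c^{-1}N_\psi(\delta,\beta)\le\liminf_{\vv\downarrow0}\frac{\Delta(\vv)}\vv\le\limsup_{\vv\downarrow0}\frac{\Delta(\vv)}\vv\le cN_\psi(\delta,\beta).$$
\item[$(2)$] For $\vv\in(0,\frac12]$ let
$$\omega(\vv):=\vv\int_\vv^1\frac{\psi(r\sqrt{t-s})}{r\sqrt{\log(\e/r)}}\,\d r.$$
Under $(H)$, if $b_1=b_2$ and $\|a_1-a_2\|_\infty\le\vv$, then $\W_\psi(P^{1,\gamma}_{s,t},P^{2,\gamma}_{s,t})\le c\,\omega(\vv)$. Conversely, if $a_1=I$, $b_1=b_2=0$ and $\vv\le\vv_0\wedge(t-s)$, there is $a_2$, $1$-Lipschitz in $x$, with $\|a_2-I\|_\infty\le\vv$ and $\W_\psi(P^{1,0}_{s,t},P^{2,0}_{s,t})\ge c^{-1}\omega(\vv)$.
\item[$(3)$] Under $(H)$ alone, Theorem \ref{T1} is false for every $m\in[1,m_*]$, already for $\W_1$ and $T=1$.
\end{enumerate}\end{thm}

Since $\W_k\ge\W_1$, assertion (1) for $\psi(r)=r$ covers \eqref{E2} for all $k$. By (2), the optimal modulus in total variation is $\vv\sqrt{\log(1/\vv)}$, and the law is $\W_\psi$-Lipschitz in $a$ for the uniform norm if and only if
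\begin{equation}\label{D}\int_0^1\frac{\psi(r)}{r\sqrt{\log(\e/r)}}\,\d r<\infty.\end{equation}
This condition lies strictly between the conditions $\int_0^1\psi(r)\frac{\d r}r<\infty$ and $\int_0^1\psi(r)^2\frac{\d r}r<\infty$ used in \cite{HRW}. The square sums are analogous to those in the theorem of Fabes, Jerison and Kenig \cite{FJK} on elliptic measures.

\begin{rem} In \cite{HRW} the norm $\|b^{(0)}\|_{\LL}$ is used in (ii). For bounded $b^{(1)}$ this is our case (i). For unbounded $b^{(1)}$ some correction of that norm is necessary, for \eqref{old1} as well as for \eqref{E1}. Indeed, let $d=a=1$, $M=R^{1/q_0}$, $b^{(1)}(r,y)=y$ and
$$b^{(0)}(r,y)=M\,{\rm sgn}(y-R\e^r)1_{\{|y-R\e^r|\le1\}}.$$
Each unit ball meets the support of $b^{(0)}(r,\cdot)$ for a time $O(1/R)$, so $\|b^{(0)}\|_{\LL}$ stays bounded as $R\to\infty$. The diffusion $X_r-R\e^r$ has scale density $\e^{-y^2/2-M(|y|\wedge1)}$. Started at $\pm M^{-1/2}$, it hits $0$ with probability tending to zero. So the total variation distance of the two laws tends to $2$, while the distance of the starting points tends to $0$.
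\end{rem}

We now apply these estimates to the McKean--Vlasov SDE
\begin{equation}\label{MV}\d X_t=b_t(X_t,\mathscr L_{X_t})\d t+\sqrt{2a_t(X_t,\mathscr L_{X_t})}\,\d W_t,\qquad t\in[0,T],\end{equation}
with measurable coefficients, where $\mathscr L_{X_t}$ is the law of $X_t$. Solutions are required to satisfy $\mathscr L_{X_\cdot}\in C([0,T];\mathscr P_k)$, and we write $P_t^*\gamma:=\mathscr L_{X_t}$ when $\mathscr L_{X_0}=\gamma$. Put $\mathbb D:=\W_\psi+\W_k$.

\begin{enumerate}
\item[$(M)$] $k\ge1$, $\psi\in\mathscr A$ and $\psi(0+)=0$. The pair $(a_t(x,\mu_t),b_t(x,\mu_t))$ satisfies $(H)$ uniformly in $\mu\in C([0,T];\mathscr P_k)$. There are $\ell\in(1,\infty)$ and $\rho\in L^\ell([0,T])$ such that $\varphi\in L^{\ell/(\ell-1)}([0,T])$ and
$$\|a_t(\cdot,\gamma)-a_t(\cdot,\tilde\gamma)\|_\infty\le K\mathbb D(\gamma,\tilde\gamma),\qquad\|b_t(\cdot,\gamma)-b_t(\cdot,\tilde\gamma)\|_\infty\le\rho_t\mathbb D(\gamma,\tilde\gamma).$$
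\end{enumerate}
The condition on $\varphi$ is automatic for $\ell>2$. In \cite{HRW} it is assumed in addition that
\begin{equation}\label{div}\|{\rm div}\{a_t(\cdot,\gamma)-a_t(\cdot,\tilde\gamma)\}\|_\infty\le\rho_t\mathbb D(\gamma,\tilde\gamma).\end{equation}

\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] Assume $(M)$ and either \eqref{D} or \eqref{div}. Then \eqref{MV} is weakly well-posed for initial laws in $\mathscr P_k$, and there is $c>0$ such that for $t\in(0,T]$ and $\gamma,\tilde\gamma\in\mathscr P_k$,
\begin{equation}\label{ST}\begin{split}\W_\psi(P_t^*\gamma,P_t^*\tilde\gamma)&\le c\varphi(t)\W_1(\gamma,\tilde\gamma)+c\W_k(\gamma,\tilde\gamma),\\ \W_k(P_t^*\gamma,P_t^*\tilde\gamma)&\le c\W_k(\gamma,\tilde\gamma).\end{split}\end{equation}
\item[$(2)$] If $\psi(0+)=0$ and \eqref{D} fails, then there is a well-posed equation with $b=0$ which satisfies $(M)$ and for which the first inequality in \eqref{ST} fails at $t=T$ for every $c$.
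\end{enumerate}\end{thm}

\begin{rem} In \cite[Theorems 1.3 and 1.5]{HRW}, \eqref{ST} requires \eqref{div} together with a Dini condition on $\psi$, or with a square Dini condition and more regular coefficients. Theorem \ref{T3} shows that neither condition on $\psi$ is needed under \eqref{div}, and that \eqref{D} is the exact condition without \eqref{div}. By the Yamada--Watanabe theorem, well-posedness is strong whenever the equations with frozen law have pathwise uniqueness, as they do under the condition on $\nn a$ in \cite{HRW}.
\end{rem}

\section{Proof of Theorem \ref{T1}}

The idea is to bound the effect of the perturbation on each $I_j$ by a martingale increment, and then to sum by orthogonality.

We write $A\ls B$ if $A\le cB$, where $c$ depends only on the parameters listed in Theorem \ref{T1} and on the exponents in the statement at hand. We write $A\asymp B$ if $A\ls B\ls A$. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(\P)$. Let $\phi$ be a smooth probability density supported in $B(0,1)$, and $\phi_h:=h^{-d}\phi(\cdot/h)$.

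Until the last step of the proof, the coefficients are \emph{regular}, that is, bounded with bounded $x$-derivatives of all orders. No constant depends on these bounds. For a single pair $(a,b)$, let $L$, $P_{s,t}$ and $p_{s,t}(x,y)$ be the generator, the semigroup and the transition density, and let $X$ be the diffusion with $X_s=x$.

In case (ii) we can remove the Lipschitz part of the drift. Let $\bar b:=b^{(1)}*\phi$, and let $\Phi_r(y)$ be the value at time $t$ of the solution of $\dot z=\bar b(\cdot,z)$ with $z_r=y$. The derivatives of orders $1,2,3$ of $\Phi_r$ and $\Phi_r^{-1}$ are uniformly bounded, $\Phi_t={\rm id}$, and $(\pp_r+\bar b\cdot\nn)\Phi_r=0$. Hence $\Phi_r(X_r)$ is the diffusion with coefficients
\begin{equation}\label{flow}\{(\nn\Phi_r)a(\nn\Phi_r)^*\}\circ\Phi_r^{-1},\qquad\{(\nn\Phi_r)(b-\bar b)+{\rm tr}(a\nn^2\Phi_r)\}\circ\Phi_r^{-1}.\end{equation}
As $b^{(1)}-\bar b$ is bounded and Lipschitz, these satisfy $(H)$(i) with a larger $K$, and when $m=1$ the new drift is bounded in $C^\alpha$. We call this the \emph{reduced case}.

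We recall some known estimates in the reduced case. Fix $0<\theta<\alpha\wedge(1-\frac d{p_0}-\frac2{q_0})$ and let $g_\kappa(r,z):=r^{-d/2}\e^{-|z|^2/(\kappa r)}$. By \cite{CHXZ} and \cite[Lemma 3.8]{Z}, for some $\kappa\ge1$ and all $s<t\le t'$,
\begin{gather}g_{1/\kappa}(t-s,y-x)\ls p_{s,t}(x,y)\ls g_\kappa(t-s,y-x),\label{G}\\
\int_{\R^d}|p_{s,t'}(x,y+z)-p_{s,t}(x,y)|\d y\ls\Big(\frac{|z|+\sqrt{t'-t}}{\sqrt{t-s}}\Big)^\theta.\label{Ho}\end{gather}
By \cite[Theorem 3.1]{XXZZ}, the solution of $(\pp_r+L)w=F$ with zero terminal value satisfies
\begin{equation}\label{MR}\|\nn w\|_\infty+\|\nn^2w\|_{\LL}\ls\|F\|_{\LL}.\end{equation}
The usual cut-off and interpolation argument gives the interior version: if $(\pp_r+L)u=0$ on $Q_\varrho:=[r,r+\varrho^2]\times B(y,\varrho)$, then
\begin{equation}\label{IN}\varrho\sup_{Q_{\varrho/2}}|\nn u|+\varrho^{2-\frac d{p_0}-\frac2{q_0}}\|1_{Q_{\varrho/2}}\nn^2u\|_{\LL}\ls\sup_{Q_\varrho}|u|.\end{equation}
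In particular, $|\nn_xp_{s,t}(x,y)|\ls(t-s)^{-1/2}g_\kappa(t-s,y-x)$ after enlarging $\kappa$. Since $\frac1m+\frac1{q_0}+\frac d{2p_0}<1$, H\"older's inequality on unit cubes gives, for any $\delta\ge0$,
\begin{equation}\label{KR}\int_0^1\delta(r)\int_{\R^d}g_{2\kappa}(r,z-y)|F(r,z)|\,\d z\,\d r\ls\|\delta\|_{L^m}\|F\|_{\LL}.\end{equation}
When $m=1$, we use \eqref{MR}--\eqref{KR} with $p_0=q_0=\infty$ and with $\sup_r\|F(r,\cdot)\|_{C^\alpha}$ on the right of \eqref{MR}. The first two are then the Schauder estimates for coefficients measurable in time \cite{KP}.

Finally, with $h:=\sqrt{t-s}$, the coefficients $a(s+h^2r,hy)$ and $hb(s+h^2r,hy)$, $r\in[0,1]$, are again in the reduced case. The H\"older seminorm of the first and the norm of the second are $\ls h^\theta$. We refer to this as \emph{rescaling}.

The first lemma bounds derivatives of $P_{r,t}f$ by an $L^p$-norm of $f$ under the transition probability itself, although the two Gaussian kernels in \eqref{G} have different variances.

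\begin{lem}\label{L1} In the reduced case, let $p>1$, $h=\sqrt{t-s}$, $I=[s,s+\frac45h^2]$ and $\delta\ge0$. For measurable $f$ of at most linear growth, $u(r,\cdot):=P_{r,t}f$ satisfies
$$h|\nn u(s,x)|\ls\|f(X_t)\|_p,\qquad\E\int_I\delta(r)|\nn^2u(r,X_r)|\d r\ls\Big(\frac1{h^2}\int_I\delta^m\Big)^{\frac1m}\|f(X_t)\|_p.$$
\end{lem}

\begin{proof} By rescaling and homogeneity, let $s=0$, $t=1$ and $\|\delta\|_{L^m(I)}=1$. Denote by $S(f)$ the sum of the two left-hand sides. We first take $0\le f\le1$.

(a) Fix $(r,y)\in I\times\R^d$ and put $M(\varrho):=\sup_{Q_\varrho}u\le1$. Let $R\ge0$, $\Lambda\ge2$ and $\Lambda\varrho\le\frac14$. For $(r',y')\in Q_\varrho$,
$$u(r',y')=\int_{\R^d}p_{r',r+2\varrho^2}(y',z)u(r+2\varrho^2,z)\d z,$$
and the time increment lies in $[\varrho^2,2\varrho^2]$. On $\{|z-y|\le R\varrho\}$, by \eqref{G}, the kernel is at most $c_1\e^{c_1R^2}p_{r,r+2\varrho^2}(y,z)$. On $\{R\varrho<|z-y|\le\Lambda\varrho\}$ we use $u\le M(\Lambda\varrho)$, and elsewhere $u\le1$. Thus, for a constant $c_1\ge4$,
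$$M(\varrho)\le c_1\e^{c_1R^2}u(r,y)+c_1\e^{-R^2/c_1}M(\Lambda\varrho)+c_1\e^{-\Lambda^2/c_1}.$$
Given $\lambda\ge1$ and an integer $N\ge1$, choose $R^2=c_1\lambda/N$, $\Lambda^2=c_1\lambda$ and $\varrho=\frac14\Lambda^{-N}$. Iterating $N$ times gives
\begin{equation}\label{dbl}M(\varrho)\le C_N\{\e^{c_1^2\lambda/N}u(r,y)+\e^{-\lambda}\}.\end{equation}

(b) Divide $I$ into $O(\lambda\varrho^{-2})$ intervals $[r_i,r_{i+1}]$ of length at most $\varrho^2/(8\kappa\lambda)$. For $r$ in such an interval and $|z|>\varrho/2$, we have $g_\kappa(r-r_i,z)\le\e^{-\lambda}g_{2\kappa}(r-r_i,z)$. Also $\|1_I\nn^2u\|_{\LL}\ls1$ by \eqref{IN}. Condition on $X_{r_i}$ and distinguish whether $|X_r-X_{r_i}|\le\varrho/2$ or not. Then \eqref{KR}, \eqref{IN} and \eqref{dbl} yield
$$\E\int_{r_i}^{r_{i+1}}\delta(r)|\nn^2u(r,X_r)|\d r\ls C_N\varrho^{-2}\{\e^{c_1^2\lambda/N}\E u(r_i,X_{r_i})+\e^{-\lambda}\}.$$
Here $\E u(r_i,X_{r_i})=u(0,x)$. We sum over $i$ and estimate $\nn u(0,x)$ by \eqref{IN} and \eqref{dbl}, to get
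$$S(f)\le C_N'\lambda^{2N+1}\{\e^{c_1^2\lambda/N}u(0,x)+\e^{-\lambda}\}.$$
Take $\lambda=1-\log u(0,x)$ and $N$ large. For each $\eta\in(0,1)$ we obtain $S(f)\le C_\eta\{\E f(X_1)\}^{1-\eta}$.

(c) For general $f\ge0$, write $f=\int_0^\infty1_{\{f>v\}}\d v$ and choose $\eta$ with $p(1-\eta)>1$. Since $S$ is sublinear, Chebyshev's inequality gives
$$S(f)\le C_\eta\int_0^\infty\P(f(X_1)>v)^{1-\eta}\d v\ls\|f(X_1)\|_p.$$
It remains to apply this to $f^+$ and $f^-$.
\end{proof}

Next we prove a Poincar\'e inequality and a commutation estimate. Deducing gradient bounds from Poincar\'e and reverse Poincar\'e inequalities is a familiar device, see for instance \cite{BBBC}.

\begin{lem}\label{L2} In the reduced case, let $1\le p_1<p<\infty$ and $h=\sqrt{t-s}$. There is $\theta_p>0$ such that for all $f\in C^1(\R^d)$ with bounded gradient,
\begin{align}\inf_{c\in\R}\|f(X_t)-c\|_{p_1}&\ls h\|\nn f(X_t)\|_p,\label{PI}\\
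|\nn P_{s,t}f(x)-P_{s,t}\nn f(x)|&\ls h^{\theta_p}\|\nn f(X_t)\|_p.\label{CM}\end{align}
\end{lem}

\begin{proof} We rescale to $s=0$, $t=1$, and keep $h$ for the original scale.

(a) Let $v(r,\cdot):=f*\phi_{\sqrt{1-r}}$. By the lower bound in \eqref{G},
$$\big\{|\nn v|+\sqrt{1-r}\,(|\pp_rv|+|\nn^2v|)\big\}(r,y)\ls(1-r)^{-\frac d2}\int_{B(y,\sqrt{1-r})}|\nn f|\ls P_{r,1}|\nn f|(y).$$
With $Z:=\sup_r\E[|\nn f(X_1)|\,|\F_r]$, It\^o's formula and the Burkholder--Davis--Gundy inequality give
$$\|f(X_1)-v(0,x)\|_{p_1}\ls\Big\|Z\Big(1+\int_0^1|b(r,X_r)|\d r\Big)\Big\|_{p_1}.$$
All moments of the last integral are bounded, by \eqref{KR} and the Markov property. So \eqref{PI} follows from the inequalities of H\"older and Doob.

(b) Let $\Gamma_r^\xi$ be the centered Gaussian density with covariance $2\int_r^1a(r',\xi)\d r'$. It\^o's formula for $\Gamma^y_r(y-X_r)$ gives the parametrix identity
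$$p_{0,1}(x,y)=\Gamma_0^y(y-x)+\int_0^1\!\!\int_{\R^d}p_{0,r}(x,z)H_r(z,y)\,\d z\,\d r,$$
where $H_r(\cdot,y):=\big(L_r-{\rm tr}\{a(r,y)\nn^2\}\big)\Gamma^y_r(y-\cdot)$ satisfies
$$\int_{\R^d}|H_r(z,y)|\d y\ls h^\theta(1-r)^{\frac\alpha2-1}+|b(r,z)|(1-r)^{-\frac12}.$$
The function $r^{-\frac12-\frac d{2p_0}}(1-r)^{-\frac12}$ belongs to $L^{q_0/(q_0-1)}([0,1])$, and $\|b\|_{\LL}\ls h^\theta$. Hence the double integral and its $x$-gradient are $\ls h^\theta$ in $L^1(\d y)$. Replacing $\Gamma_0^y$ by $\Gamma_0^x$ causes an error of the same order. Therefore the kernels
$$k_0(y):=p_{0,1}(x,y)-\Gamma_0^x(y-x),\qquad k_1(y):=\nn_xp_{0,1}(x,y)+(\nn\Gamma_0^x)(y-x)$$
are $\ls h^\theta$ in $L^1$. They are also $\ls1$ in $L^\infty$.

(c) Fix $1<p_1<p_2<p$. By \eqref{PI}, after subtracting a constant and normalizing, we may assume $\|f(X_1)\|_{p_2}\ls\|\nn f(X_1)\|_p=1$. For $R\ge1$, let $\chi$ be a smooth cut-off equal to $1$ on $B(x,R)$ and supported in $B(x,2R)$, with $|\nn\chi|\le2$. Write $\mathcal Cf:=\nn P_{0,1}f(x)-P_{0,1}\nn f(x)$. By Lemma \ref{L1}, H\"older's inequality and \eqref{G},
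$$|\mathcal C((1-\chi)f)|\ls\big\|(|f|+|\nn f|)(X_1)1_{\{|X_1-x|\ge R\}}\big\|_{p_1}\ls\e^{-R^2/c}.$$
Convolution with $\Gamma_0^x$ commutes with $\nn$. So, with $\theta':=\theta(1-1/p_1)$, step (b) and the lower bound in \eqref{G} give
$$|\mathcal C(\chi f)|=\Big|\int_{\R^d}\{k_1\chi f-k_0\nn(\chi f)\}\Big|\ls h^{\theta'}\|\chi f\|_{W^{1,p_1}(\R^d)}\ls h^{\theta'}\e^{cR^2}.$$
Choosing $\e^{cR^2}=\e^c\vee h^{-\theta'/2}$ proves \eqref{CM}.
\end{proof}

We can now sum over the intervals $I_j$. For $\delta,\beta\ge0$ put
$$V_0:=\Big(\sum_j(\delta_j^2+\beta_j^2)\Big)^{\frac12},\qquad V_1:=\Big(\sum_jh_j^2\delta_j^2\Big)^{\frac12}+\sum_jh_j\beta_j.$$

\begin{lem}\label{L3} Assume $(H)$. Let $p\in(1,2]$, $f\in C_b^\infty(\R^d)$ and $u(r,\cdot):=P_{r,t}f$. Then
\begin{gather}|\nn u(s,x)|\ls\min\{h_0^{-1}\|f(X_t)\|_2,\ \|\nn f(X_t)\|_p\},\label{S1}\\
\E\int_s^t\big\{\delta|\nn^2u|+\beta|\nn u|\big\}(r,X_r)\d r\ls\min\{V_0\|f(X_t)\|_2,\ V_1\|\nn f(X_t)\|_p\}.\label{S2}\end{gather}
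\end{lem}

\begin{proof} If $u=\tilde u\circ\Phi$, then $|\nn u|\ls|\nn\tilde u|\circ\Phi$ and $|\nn^2u|\ls(|\nn^2\tilde u|+|\nn\tilde u|)\circ\Phi$. Replacing $\beta$ by $\beta+\delta$ adds at most $h_j\delta_j$ to $\beta_j$, which changes $V_0,V_1$ by bounded factors. So we may work in the reduced case, where \eqref{S1} follows from Lemma \ref{L1} and \eqref{CM}. Note that $I_j$ is the first four fifths of $[t_j,t_{j+2}]$.

(a) The sequence $U_j:=u(t_j,X_{t_j})=\E[f(X_t)|\F_{t_j}]$ is a martingale. Conditionally on the past, apply Lemma \ref{L1} to the terminal function $u(t_{j+2},\cdot)-U_j$. We use the interval $[t_j,t_{j+2}]$ for the Hessian, and $[r,t_{j+2}]$, $r\in I_j$, for the gradient. This gives
$$\E\int_{I_j}\big\{\delta|\nn^2u|+\beta|\nn u|\big\}(r,X_r)\d r\ls(\delta_j+\beta_j)\|U_{j+2}-U_j\|_2.$$
Since $\sum_j\|U_{j+2}-U_j\|_2^2\le2\|f(X_t)\|_2^2$, the first bound in \eqref{S2} follows.

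(b) Let $M_j:=\E[\nn f(X_t)|\F_{t_j}]$. Conditionally on $\F_{t_j}$, write $u(t_{j+2},y)=f_j(y)+M_j\cdot y$. The solution with terminal value $M_j\cdot y$ is $M_j\cdot y+w$, where $(\pp_r+L)w=-b\cdot M_j$ and $w(t_{j+2},\cdot)=0$. By rescaling, \eqref{MR} and \eqref{KR}, its contribution to $\E\int_{I_j}\delta|\nn^2u|$ is $\ls\delta_jh_j^{1+\theta}\E|M_j|$. By Lemma \ref{L1} and \eqref{PI}, the contribution of $f_j$ is $\ls\delta_jh_j\|\nn u(t_{j+2},X_{t_{j+2}})-M_j\|_p$. Applying \eqref{CM} on $[t_{j+2},t]$, we arrive at
$$\E\int_{I_j}\delta(r)|\nn^2u(r,X_r)|\d r\ls h_j\delta_j\big\{\|M_{j+2}-M_j\|_p+h_j^{\theta\wedge\theta_p}\|\nn f(X_t)\|_p\big\}.$$
As $1<p\le2$, the inequalities of Minkowski and Burkholder give
$$\Big(\sum_j\|M_{j+1}-M_j\|_p^2\Big)^{\frac12}\le\Big\|\Big(\sum_j|M_{j+1}-M_j|^2\Big)^{\frac12}\Big\|_p\ls\|\nn f(X_t)\|_p.$$
The Cauchy--Schwarz inequality now bounds the Hessian term. For the gradient term, \eqref{S1} gives $\E|\nn u(r,X_r)|\ls\|\nn f(X_t)\|_p$, and $\int_s^t\beta=\sum_jh_j\beta_j$.
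\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] Integrating over couplings of $\gamma$ and $\tilde\gamma$, we only need to treat starting points $x,y$.

(a) \emph{Total variation and $\W_k$.} For $\lambda\in[0,1]$, let $X^\lambda$ be the diffusion with coefficients $(1-\lambda)(a_1,b_1)+\lambda(a_2,b_2)$ started at $x_\lambda:=(1-\lambda)x+\lambda y$. These coefficients satisfy $(H)$. Let $\mu_\lambda$ be the law of $X_t^\lambda$, and let $u_\lambda$ solve the corresponding backward equation with terminal value $f\in C_b^\infty$. By Duhamel's formula,
\begin{equation}\label{DU}\frac{\d}{\d\lambda}\mu_\lambda(f)=\nn u_\lambda(s,x_\lambda)\cdot(y-x)+\E\int_s^t(L_r^{a_2,b_2}-L_r^{a_1,b_1})u_\lambda(r,X_r^\lambda)\d r.\end{equation}
So Lemma \ref{L3} gives
\begin{equation}\label{TV}\|P^{1,x}_{s,t}-P^{2,y}_{s,t}\|_{var}\ls h_0^{-1}|x-y|+V_0.\end{equation}
For $k\ge2$ and $p=k/(k-1)$, it also gives
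$$\Big|\frac{\d}{\d\lambda}\mu_\lambda(f)\Big|\ls(|x-y|+V_1)\|\nn f\|_{L^p(\mu_\lambda)}.$$
We conclude by duality, in the spirit of \cite{K}. By the Hahn--Banach theorem, $\pp_\lambda\mu_\lambda+{\rm div}(v_\lambda\mu_\lambda)=0$ for a vector field $v$ with $\|v\|_{L^k(\mu_\lambda\d\lambda)}\ls|x-y|+V_1$. By \cite[Theorem 8.3.1]{AGS}, $\W_k(\mu_0,\mu_1)$ is at most this norm. Hence
\begin{equation}\label{WK}\W_k(P^{1,x}_{s,t},P^{2,y}_{s,t})\ls|x-y|+V_1.\end{equation}
For $k<2$ use $\W_k\le\W_2$. This proves \eqref{E2}.

(b) \emph{The distance $\W_\psi$.} If $[f]_\psi\le1$, then $|f-f*\phi_h|\le\psi(h)$ and $|\nn(f*\phi_h)|\ls\psi(h)/h$. This gives the inequality of \cite[Lemma 2.1]{HRW}:
\begin{equation}\label{IP}\W_\psi(\mu,\nu)\ls\psi(h)\big\{\|\mu-\nu\|_{var}+h^{-1}\W_1(\mu,\nu)\big\},\qquad h>0.\end{equation}
With $h=h_0$, \eqref{TV} and \eqref{WK} yield $\W_\psi(P_{s,t}^{2,x},P^{2,y}_{s,t})\ls\varphi(t-s)|x-y|$. So let $x=y$.

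Let $\nu_i$ be the law at time $t$ of the diffusion which uses $(a_2,b_2)$ before time $t_{n_i}$ and $(a_1,b_1)$ afterwards, where $t_\infty:=t$. These coefficients satisfy $(H)$ with $K$ replaced by a fixed multiple. Thus \eqref{TV} and \eqref{WK} apply to $\nu_i,\nu_{i+1}$, with the sums in $V_0,V_1$ restricted to $J_i$.

If $J_i$ is flat, take $h=h_{n_i}$ in \eqref{IP}. Then $h^{-1}V_1\ls V_0$, and $\psi(h)\le2\psi_j$ on $J_i$. If $J_i$ is linear and finite, take $h=h_{n_{i+1}-1}$. Then $\psi(h)\le\psi(h)h_j/h\le2\psi_j$ on $J_i$. If $J_i$ is linear and infinite, then $\psi(r)\le2r\psi_{n_i}/h_{n_i}$ for all $r>0$, and we use $\W_\psi\le2(\psi_{n_i}/h_{n_i})\W_1$. In each case,
$$\W_\psi(\nu_i,\nu_{i+1})\ls\Big(\sum_{j\in J_i}(\psi_j\delta_j)^2\Big)^{\frac12}+\Big(\sum_{j\in J_i}(\psi_j\beta_j)^{e_i}\Big)^{\frac1{e_i}}.$$
If there are infinitely many blocks, then $\psi(0+)=0$, and $\W_\psi(\nu_i,P^{2,x}_{s,t})\le\psi(\W_1(\nu_i,P^{2,x}_{s,t}))\to0$ by \eqref{WK}. Summing over $i$ proves \eqref{E1}.

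(c) \emph{The bound \eqref{E3}.} We estimate the integral in \eqref{DU} for $[f]_\psi\le1$ and $x=y$, omitting $\lambda$. Split $f$ as in (b). Lemma \ref{L3} gives $\|\nn u\|_{r,\infty}\ls\varphi(t-r)$, which handles the drift term. It also gives the bound $\psi_0\delta_0$ for the second order term on $I_0$.

Let $A:=a_2-a_1$. Under \eqref{flow}, $A$ becomes a matrix whose divergence is $\ls\|{\rm div}A\|_{r,\infty}+\delta(r)$, and a first order term of size $\ls\delta(r)$ appears. Since $\int_s^t\varphi(t-r)\delta(r)\d r\ls\sum_jh_j\psi_j\delta_j$, we may work in the reduced case.

Let $j\ge1$ and $G(r)^2:=\int g_{2\kappa}(t-s,z-x)|\nn^2u(r,z)|^2\d z$. By \eqref{G}, $|u(r,z)-f(z)|\ls\psi_j$ for $r\ge t_j$. Apply \eqref{IN} with $\varrho=h_j/2$ to $u$ minus a constant, and sum over a covering by Minkowski's inequality in $L^{q_0/2}$. We obtain $\|G\|_{L^{q_0}(I_j)}\ls\psi_jh_j^{2/q_0-2}$, so that $\int_{I_j}\delta G\ls\psi_j\delta_j$.

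For $r\in I_j$, let $\pi:=p_{s,r}(x,\cdot)$ and $\tilde\pi:=\pi*\phi_{2^{-j/2}h_0}$. Both are $\ls g_{2\kappa}(t-s,\cdot-x)$. Moreover $\|\nn\tilde\pi\|_{L^1}\ls2^{-j/2}/h_j$, and $\|\pi-\tilde\pi\|_{L^1}\ls2^{-j\theta/2}$ by \eqref{Ho}. We use the Cauchy--Schwarz inequality for $\pi-\tilde\pi$ and integrate by parts for $\tilde\pi$:
$$\Big|\int_{\R^d}\pi\,{\rm tr}(A\nn^2u)\Big|\ls2^{-\frac{j\theta}4}\delta(r)G(r)+\frac{\psi_j}{h_j}\Big\{\|{\rm div}A\|_{r,\infty}+\frac{2^{-j/2}}{h_j}\delta(r)\Big\}.$$
Integrating over $I_j$ and summing gives \eqref{E3} with $\vartheta=\theta/4$.

(d) \emph{General coefficients.} Let $\Pi_n$ be the projection of $\R^d$ onto the closed ball of radius $n$. Put $a_i^n:=a_i*\phi_{1/n}$ and $b_i^n:=(\Pi_nb_i)*\phi_{1/n}$. These pairs are regular and satisfy the hypotheses uniformly in $n$; in case (ii) the Lipschitz part is $(\Pi_nb_i^{(1)})*\phi_{1/n}$. The approximation does not increase $\delta$, $\beta$ or $\|{\rm div}(a_1-a_2)\|_{r,\infty}$. By the uniform Krylov estimate \eqref{KR} and weak uniqueness, the standard compactness argument shows that the laws converge weakly. The distance $\W_k$ is weakly lower semicontinuous. The limit laws have densities, so continuous test functions suffice to compute $\W_\psi$. Hence all the estimates pass to the limit.
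\end{proof}

\section{Proof of Theorem \ref{T2}}

We first evaluate $N_\psi$ for constant profiles.

\begin{lem}\label{L4} For $0\le l<n\le\infty$, with absolute constants,
$$\sum_i\Big(\sum_{j\in J_i\cap[l,n)}\psi_j^2\Big)^{\frac12}\asymp\sum_{l\le j<n}\frac{\psi_j}{\sqrt{j-l+1}}.$$
\end{lem}

\begin{proof} We may assume $n<\infty$. Up to a factor $2$, $\psi_j$ is constant on a flat block and geometric with ratio $\frac12$ on a linear block. In both cases the part of the right-hand side indexed by $J_i$ is $\ls$ the $i$-th term on the left.

Conversely, for $\nu\in\mathbb Z$ let $A_\nu:=\{j\in[l,n):2^{\nu-1}<\psi_j\le2^\nu\}$. This interval contains at most one $n_i$, so it meets at most two blocks. The set $\{j\in[l,n):\psi_j>2^{\nu-1}\}$ is an initial segment containing $A_\nu$. Hence the left-hand side is at most
$$2\sum_\nu2^\nu\sqrt{\#A_\nu}\le2\sum_\nu2^\nu\sum_{l\le j<n}\frac{1_{\{\psi_j>2^{\nu-1}\}}}{\sqrt{j-l+1}}\le8\sum_{l\le j<n}\frac{\psi_j}{\sqrt{j-l+1}}.$$
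\end{proof}

The test functions are built from the Riesz products of Salem and Zygmund \cite{SZ}. We write $\<\cdot\>$ for the mean of a $2\pi h_0$-periodic function on $\R$.

\begin{lem}\label{L5} Let $E$ be a finite set of indices of the same parity, and let $c_j\ge0$ satisfy $\sum_{j\in E\cap J_i}c_j^2\le1$ for every $i$. There is a real trigonometric polynomial $f$ of period $2\pi h_0$, with frequencies at most $2/h_{\max E}$, such that
$$[f]_\psi\ls1,\qquad\|f\|_\infty\ls\psi_0,\qquad\hat f_j:=\<f\cos(\cdot/h_j)\>\ge\tfrac14c_j\psi_j\quad(j\in E).$$
\end{lem}

\begin{proof} Let $f:=\sum_if_i$, where for a flat block
$$f_i(x):=\psi_{n_i}\,{\rm Im}\prod_{j\in E\cap J_i}\big(1+\sqrt{-1}\,c_j\cos(x/h_j)\big),$$
and for a linear block $f_i$ is the mean zero primitive of
$$-\frac{\psi_{n_i}}{h_{n_i}}\,{\rm Im}\prod_{j\in E\cap J_i}\big(1+\sqrt{-1}\,c_j\sin(x/h_j)\big).$$
The sums $\sum_{j\in E}\epsilon_j2^j$ with $\epsilon_j\in\{-1,0,1\}$ are distinct. So the imaginary parts have mean zero, and the frequency $1/h_j$ arises only from the term linear in $c_j$. For $j\in E\cap J_i$ this gives $\hat f_j=\frac12c_j\psi_{n_i}$ in the flat case and $\hat f_j=\frac12c_jh_j\psi_{n_i}/h_{n_i}$ in the linear case. Both are at least $\frac14c_j\psi_j$.

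All products and subproducts have modulus at most $\sqrt\e$, and $f_i$ has period $2\pi h_{n_i}$. Hence $\|f_i\|_\infty\ls\psi_{n_i}$ for every block, $\|f_i'\|_\infty\ls\psi_{n_{i+1}}/h_{n_{i+1}}$ for every finite block, and $\|f_i'\|_\infty\ls\psi_{n_i}/h_{n_i}$ for every linear block. By \eqref{block}, $\|f\|_\infty\ls\psi_0$, which bounds the increments with $|x-y|>h_0$.

Now let $h_{j+1}<|x-y|\le h_j$ with $j\in J_i$. By \eqref{block}, the later blocks contribute $\ls\psi_j$ to $|f(x)-f(y)|$, and the earlier ones contribute $\ls h_j\psi_{n_i}/h_{n_i}\le\psi_j$. The block $J_i$ contributes $\ls\psi_{n_i}\le2\psi_j$ if it is flat, and $\ls h_j\psi_{n_i}/h_{n_i}\le\psi_j$ if it is linear. Since $\psi_j\le2\psi(|x-y|)$, we obtain $[f]_\psi\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] (a) The upper bound in (1) is \eqref{E1} with $m=1$. For the lower bounds in (1) and (2) we perturb only the first coordinate, so we may take $d=1$.

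Let $f$ be given by Lemma \ref{L5}. Let $a_2=1+\vv A$ and $b_2=\vv B$, where $A,B$ are regular and $2\pi h_0$-periodic in $x$. Let $u_\vv$ solve the backward equation for $(a_2,b_2)$ with terminal value $f$. Averaging this equation over a period gives
\begin{equation}\label{AV}\<u_\vv(s,\cdot)-u_0(s,\cdot)\>=\vv\int_s^t\<Au_\vv''+Bu_\vv'\>\d r.\end{equation}
So for some $x$, $\W_\psi(P^{1,x}_{s,t},P^{2,x}_{s,t})$ is at least a constant times the modulus of the right-hand side. After translating the coefficients we may take $x=0$. As $\vv\to0$, the integral tends to $\mathcal I:=\int_s^t\<Au_0''+Bu_0'\>\d r$, and the coefficients become $1$-Lipschitz. Thus $\liminf\Delta(\vv)/\vv\gtrsim|\mathcal I|$. For $j\in E$ and $r\in[t_j,t]$,
$$-h_j^2\<\cos(\cdot/h_j)u_0''(r,\cdot)\>=-h_j\<\sin(\cdot/h_j)u_0'(r,\cdot)\>=\e^{-(t-r)/h_j^2}\hat f_j\ge\frac{c_j\psi_j}{4\e}.$$
We make three choices, setting $A$ and $B$ to zero wherever they are not specified.
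\begin{itemize}
\item $A=\delta(r)\cos(x/h_j)$ on $I_j$, $j\in E$. Then $|\mathcal I|\gtrsim\sum_{j\in E}c_j\psi_j\delta_j$.
\item $B=\beta(r)\sin(x/h_j)$ on $I_j$, $j\in E$. Then $|\mathcal I|\gtrsim\sum_{j\in E}c_j\psi_j\beta_j$.
\item $E$ consists of first indices $n_i$ of linear blocks, $c_{n_i}=1$, and $B=\beta(r)\sin(x/h_{n_i})$ on $\bigcup_{j\in J_i}I_j$ for $n_i\in E$. Then
$$|\mathcal I|\gtrsim\sum_{n_i\in E}\frac{\psi_{n_i}}{h_{n_i}}\sum_{j\in J_i}h_j\beta_j\ge\frac12\sum_{n_i\in E}\sum_{j\in J_i}\psi_j\beta_j.$$
\end{itemize}
Taking the supremum over $c_j$, over $E$ and over both parities proves (1).

(b) Put $S_n:=\sum_{j<n}\psi_j/\sqrt{j+1}$. The terms decrease, so $\omega(\vv)\asymp\vv S_n\ge\vv\psi_0$ whenever $1\le n\asymp\log(1/\vv)$.

For the upper bound in (2), take $n=\lceil\theta^{-1}\log_2(1/\vv)\rceil$. By \eqref{E1} and Lemma \ref{L4}, replacing $a_1$ by $a_2$ on $[s,t_n)$ changes the law by $\ls\vv S_n$. It remains to compare two diffusions which have the same drift and agree up to $t_n$. Their $\W_1$-distance at time $t$ is $\ls\vv h_0$ by \eqref{E2}. Apply the same transformation \eqref{flow} to both. By \eqref{Ho}, both laws at time $t$ are within $O(2^{-n\theta})=O(\vv)$ in total variation of the common law at time $t_n$. By \eqref{IP} with $h=h_0$, their $\W_\psi$-distance is $\ls\vv\psi_0$.

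For the lower bound, take $n=\lfloor\frac12\log_2(1/\vv)\rfloor$ and make the first choice in (a), with $\delta\equiv1$ and $E\subset[0,n)$. By Lemma \ref{L4} we can arrange $|\mathcal I|\gtrsim S_n$. Also $|a_2'|\le\vv2^n/h_0\le1$, since $\vv\le t-s$. The function $w:=u_\vv-u_0$ solves $\pp_rw+a_2w''=-\vv Au_0''$ with $w(t,\cdot)=0$. Multiply by $w''$ and integrate. Since $\int_s^t\<w''\pp_rw\>\d r=\frac12\<w'(s,\cdot)^2\>\ge0$ and $a_2\ge\frac12$,
$$\int_s^t\<(w'')^2\>\d r\le4\vv^2\int_s^t\<(u_0'')^2\>\d r\le2\vv^2\<(f')^2\>\ls\Big(\frac{\vv2^n\psi_0}{h_0}\Big)^2.$$
Hence the integral in \eqref{AV} differs from $\mathcal I$ by $\ls\vv2^n\psi_0\le\sqrt\vv\,S_n$. For small $\vv_0$ this proves (2).

(c) To prove (3), let $s=0$, $t=1$, $x=0$ and $\tau:=1-\frac1{m_*}=\frac d{2p_0}+\frac1{q_0}$. For small $\zeta>0$ and large $R$, let $b_1=b_2=b:=(F,0,\dots,0)$, $a_1=I$ and $a_2=(1+\vv\delta)I$, where
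$$F(r,y):=\zeta R^{-\frac1{q_0}}r^{-\tau}\e^{-|y|^2/r}1_{[\e^{-R},1]}(r),\qquad\delta(r):=r^{\tau-1}1_{[\e^{-R},1]}(r).$$
Then $\|b\|_{L^{q_0}(L^{p_0})}\ls\zeta$, so $(H)$ holds for small $\vv$. The derivative at $\vv=0$ of the mean of the first coordinate under $P^{2,0}_{0,1}$ is
$$D:=\E\int_0^1\delta(r)\Delta w(r,X_r)\d r,\qquad(\pp_r+\Delta+b\cdot\nn)w=-F,\quad w(1,\cdot)=0,$$
where $X$ is the $L^{I,b}$-diffusion. If Theorem \ref{T1} held for $\W_1$ with some $m\le m_*$, we would have $|D|\ls1+\|\delta\|_{L^{m_*}}=1+R^{1-\tau}$.

Define $D_0$ and $w_0$ in the same way, with the same $F$ but with no drift in the operator or in the process. For a constant $c_d>0$ we have $\E\Delta F(r,\sqrt2W_r)=-c_d\zeta R^{-1/q_0}r^{-\tau-1}$ on $[\e^{-R},1]$. So
$$-D_0=c_d\zeta R^{-\frac1{q_0}}\int_{\e^{-R}}^1r^{\tau-1}\int_r^1v^{-\tau-1}\d v\,\d r\gtrsim\zeta R^{1-\frac1{q_0}}.$$
By \eqref{MR}, $\|\nn w\|_\infty\ls\zeta$. Maximal regularity for the heat equation then bounds $\nn^2w_0$ and $\nn^2(w-w_0)$ in $L^{q_0}(L^{p_0})$ by $O(\zeta)$ and $O(\zeta^2)$ respectively. By Girsanov's theorem and Pinsker's inequality, the densities of $X_r$ and $\sqrt2W_r$ differ by $O(\zeta)$ in $L^1$. By \eqref{G}, they therefore differ by $O(\zeta^{1/p_0'}r^{-d/(2p_0)})$ in $L^{p_0'}$, where primes denote conjugate exponents. H\"older's inequality gives
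$$|D-D_0|\ls\zeta^{1+1/p_0'}\big\|r^{-\frac d{2p_0}}\delta\big\|_{L^{q_0'}}=\zeta^{1+1/p_0'}R^{1-\frac1{q_0}}.$$
For a fixed small $\zeta$ we obtain $|D|\gtrsim\zeta R^{1-1/q_0}$. Since $\tau>1/q_0$, letting $R\to\infty$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section constants may also depend on $\psi,k,\rho$. Fix $m\in(m_*,2)$.

(a) For $\gamma\in\mathscr P_k$ and $\mu\in C([0,T];\mathscr P_k)$, let $\Psi^\gamma_t\mu$ be the law at time $t$ of the diffusion with coefficients $a_r(\cdot,\mu_r),b_r(\cdot,\mu_r)$ and initial law $\gamma$. By \eqref{flow} and \eqref{G}, $\Psi^\gamma\mu\in C([0,T];\mathscr P_k)$. With $D_r:=\mathbb D(\mu_r,\tilde\mu_r)$, Theorem \ref{T1} gives
\begin{equation}\label{FP}\mathbb D(\Psi_t^\gamma\mu,\Psi^{\tilde\gamma}_t\tilde\mu)\le c\big\{\varphi(t)\W_1(\gamma,\tilde\gamma)+\W_k(\gamma,\tilde\gamma)+\mathcal E_t(D)\big\}.\end{equation}
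Here, with $\delta_j$ computed on $[0,t]$ from $\delta=D$,
$$\mathcal E_t(D):=\int_0^t\varphi(t-r)\rho_rD_r\d r+\sum_jh_j\delta_j+\begin{cases}\sum_i\big(\sum_{j\in J_i}\psi_j^2\delta_j^2\big)^{1/2}&\text{under \eqref{D}},\\ \sum_j2^{-\vartheta j}\psi_j\delta_j&\text{under \eqref{div}}.\end{cases}$$
This functional is monotone and sublinear in $D$. We claim that there is $\epsilon(\lambda)\to0$ as $\lambda\to\infty$ such that
\begin{equation}\label{CL}\mathcal E_t(w\e^{\lambda\cdot})\le\epsilon(\lambda)w(t)\e^{\lambda t},\qquad t\in(0,T],\quad w\in\{1,\varphi\}.\end{equation}

For $r\le t$ we have $w(r)\le w(t)\sqrt{t/r}$. Split the integral in $\mathcal E_t$ at $t/2$. On $[t/2,t]$ use $w(r)\ls w(t)$. On $[0,t/2]$, if $w=\varphi$, use $\varphi(t-r)\ls\varphi(t)$ and $\e^{\lambda r}\le\e^{\lambda t}\e^{-\lambda r}$. The integral is then
$$\ls w(t)\e^{\lambda t}\|\rho\|_{L^\ell}\|\varphi\e^{-\lambda\cdot}\|_{L^{\ell/(\ell-1)}},$$
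and the last norm tends to $0$.

Next, because $m<2$, we have $\delta_j\ls w(t)\e^{\lambda t}\e^{-\lambda h_j^2/4}$ for all $j\ge0$. The sums $\sum_jh_j\e^{-\lambda h_j^2/4}$ and $\sum_j2^{-\vartheta j}\psi_j\e^{-\lambda h_j^2/4}$ tend to $0$ uniformly in $t$, since $\psi(0+)=0$. Under \eqref{D}, separate the indices with $h_j>\eta$ from the others, where $\eta\in(0,1)$. Lemma \ref{L4} gives
$$\sum_i\Big(\sum_{j\in J_i}\psi_j^2\e^{-\lambda h_j^2/2}\Big)^{\frac12}\ls\e^{-\lambda\eta^2/4}\log\frac\e\eta+\sum_{j\ge0}\frac{\psi(2^{-j}\eta)}{\sqrt{j+1}}.$$
By \eqref{D} and dominated convergence, the last sum tends to $0$ with $\eta$. This proves \eqref{CL}.

(b) Since $\W_k\le\mathbb D\le\W_k+\psi(\W_k)$, the space $\{\mu\in C([0,T];\mathscr P_k):\mu_0=\gamma\}$ is complete under $\sup_t\e^{-\lambda t}\mathbb D(\mu_t,\tilde\mu_t)$. Fix $\lambda$ with $c\epsilon(\lambda)\le\frac12$. By \eqref{FP} and \eqref{CL} with $w=1$, $\Psi^\gamma$ is a contraction of this space. It thus has a unique fixed point. Since the equation with frozen law is weakly well-posed, so is \eqref{MV}.

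Let $\gamma\ne\tilde\gamma$, and put
$$D_t:=\mathbb D(P_t^*\gamma,P_t^*\tilde\gamma),\qquad w(t):=\varphi(t)\W_1(\gamma,\tilde\gamma)+\W_k(\gamma,\tilde\gamma).$$
By sublinearity, \eqref{CL} holds for this $w$. The quantity $\Theta:=\sup_{t\in(0,T]}\e^{-\lambda t}D_t/w(t)$ is finite, and \eqref{FP} gives $\Theta\le c+\Theta/2$. Hence $D_t\ls w(t)$, which contains the first inequality in \eqref{ST}. It also gives $\delta_j\ls w(t)$ for all $j$, again because $m<2$. So \eqref{E2} yields
$$\W_k(P_t^*\gamma,P_t^*\tilde\gamma)\ls\W_k(\gamma,\tilde\gamma)+\sqrt t\,w(t)+\int_0^t\rho_rw(r)\d r\ls\W_k(\gamma,\tilde\gamma).$$

(c) Suppose that \eqref{D} fails, so that $\omega(\vv)/\vv\to\infty$ as $\vv\to0$. For $\vv_n:=4^{-n}$ with $n$ large, let $a^{(n)}$ be the matrix $a_2$ of Theorem \ref{T2}(2) for $s=0$ and $t=T$. Let $v:=(1,0,\dots,0)$ and $\bar\mu:=\int x\cdot v\,\mu(\d x)$. Define $b:=0$ and
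$$a_t(x,\mu):=I+\sum_n\Big(1-2\Big|\frac{\bar\mu}{\vv_n}-1\Big|\Big)^+\big\{a^{(n)}(t,x-\vv_nv)-I\big\}.$$
The intervals $[\vv_n/2,3\vv_n/2]$ are disjoint, so at most one term is non-zero. Hence $a$ is uniformly elliptic, $1$-Lipschitz in $x$ and $2$-Lipschitz in $\mu$ for $\W_1$. Thus $(M)$ holds and \eqref{MV} is well-posed.

The mean of a solution is constant in time. Let $\gamma_n$ and $\gamma$ be the Dirac measures at $\vv_nv$ and $0$. Then $P_T^*\gamma=N(0,2TI)$, and $P_T^*\gamma_n$ is the translate by $\vv_nv$ of the law of the $L^{a^{(n)},0}$-diffusion started at $0$. Translating $N(0,2TI)$ by $\vv_nv$ moves it by $O(\vv_n)$ in $\W_\psi$. Therefore
$$\frac{\W_\psi(P_T^*\gamma_n,P_T^*\gamma)}{\vv_n}\ge\frac{\omega(\vv_n)}{c\,\vv_n}-O(1)\to\infty,$$
whereas $\W_1(\gamma_n,\gamma)=\W_k(\gamma_n,\gamma)=\vv_n$. This proves (2).\qed

\end{document}
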